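\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\rmn}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\rs}{\mathrm{RS}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
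\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Local constants of optimal forms]
{Local constants in the Harris--Venkatesh conjecture:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a locally dihedral newform of weight $1$, R.~Zhang expressed the
ratio of the Rankin--Selberg periods of the newform and of its optimal
form as a product of local constants. We give a short proof of this
comparison that treats all primes at once. The local period of the
optimal form is, up to an elementary factor, the mean value of a
character on a quadratic order. The resulting formula also covers the
prime $2$ and arbitrary ramification, and it corrects the previously
stated values of the constants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

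Let $f$ be a cuspidal newform of weight $1$ and level $N$, with dual
newform $f^*$, Artin representation $\rho_f$, and automorphic
representation $\pi_f$. Harris and Venkatesh \cite{hv} conjectured that
a unit attached to the adjoint of $\rho_f$ governs the action of derived
Hecke operators on $f$. After work of Darmon--Harris--Rotger--Venkatesh
\cite{dhrv} and Lecouturier \cite{lecouturier}, R.~Zhang proved the
conjecture for imaginary dihedral forms \cite{zhang1} and related it to
the Stark conjecture \cite{zhang2}. His method replaces
$f^\new := f\otimes f^*$ by another vector of $\pi_f\otimes\pi_{f^*}$,
the \emph{optimal form} $f^\opt$. To return to $f^\new$ with explicit
constants, one needs the ratio of the Rankin--Selberg periods of the two
vectors. That ratio is the subject of the main theorem of \cite{zhang3}.

\subsection*{The Rankin--Selberg comparison}

Assume that $f$ is \emph{locally dihedral}: for each $p\mid N$, we are
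given a quadratic \'etale $\Q_p$-algebra $K_p$ and a character $\chi_p$
of $K_p^\times$ whose theta lifting $\pi(\chi_p)$ is $\pi_{f,p}$. Put
$\xi_p(z):=\chi_p(z/\overline z)$ and $\xi_N:=\prod_{p\mid N}\xi_p$, and
let $\Q(\xi_N+\xi_N^{-1})$ be the field generated by the values of
$\xi_N+\xi_N^{-1}$. The form $f^\opt$ and the period $\calp_\rs$ are
recalled in Sections~\ref{sec:local} and~\ref{sec:proof}.

Let $e_p$ be $2$ if $K_p$ is ramified and $1$ otherwise, and let $d_p$
be the valuation of the discriminant of $K_p$. Write $\zeta_p$ and
$\zeta_{K_p}$ for the local zeta functions, and let $\nu_p\in\{0,1\}$ be
the degree of the Euler factor $L(\chi_p,s)$ in $p^{-s}$. Finally, set
\[
  M(\xi_p):=
  \begin{cases}
    L(\xi_p,1)/\zeta_{K_p}(1) & \text{if $\xi_p$ is unramified,}\\
    1-p^{-1} & \text{if $\xi_p$ is ramified.}
  \end{cases}
\]

\begin{theorem}\label{thm:main}
Let $f$ be a locally dihedral newform of weight $1$ and level $N$. Then
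$\calp_\rs(f^\opt)\neq0$ and
\[
  \frac{\calp_\rs(f^\new)}{\calp_\rs(f^\opt)}
  =\prod_{p\mid N}\alpha_{\chi_p}\in\Q(\xi_N+\xi_N^{-1})^\times,
\]
where, for every $p\mid N$,
\begin{equation}\label{eq:alpha}
  \alpha_{\chi_p}
  =\chi_p(-1)\cdot
  \frac{e_p^2\,\zeta_p(2)}{p^{d_p}\,\zeta_{K_p}(1)^2}\cdot
  \frac{\zeta_p(1)^{\nu_p}}{M(\xi_p)}.
\end{equation}
Explicitly:
\begin{enumerate}
\item If $K_p$ is ramified (so $d_p=1$ when $p$ is odd), then
\[
  \alpha_{\chi_p}=
  \begin{dcases}
    \frac{4\chi_p(-1)}{p^{d_p-1}(p+1)}
      &\text{if $\chi_p$ is unramified or $\xi_p$ is ramified,}\\
    \frac{4(p-1)}{p^{d_p}(p+1)}
      &\text{if $\chi_p$ is ramified and $\xi_p=1$,}\\
    \frac{4\chi_p(-1)}{p^{d_p}}
      &\text{if $\xi_p$ is unramified and $\xi_p\neq1$.}
  \end{dcases}
\]
\item If $K_p$ is inert, then
\[
  \alpha_{\chi_p}=
  \begin{dcases}
    \frac{p^2-1}{p^2} &\text{if $\xi_p$ is unramified,}\\
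    \chi_p(-1)\frac{p+1}{p} &\text{if $\xi_p$ is ramified.}
  \end{dcases}
\]
\item If $K_p=\Q_p\oplus\Q_p$, write $\chi_p=(\chi_1,\chi_2)$,
$\varpi_1=(p,1)$, and $\varpi_2=(1,p)$. Then
\[
  \alpha_{\chi_p}=
  \begin{dcases}
    \frac{(p-1)(p-\xi_p(\varpi_1))(p-\xi_p(\varpi_2))}{(p+1)p^2}
      &\text{if $\xi_p$ is unramified,}\\
    \chi_p(-1)\frac{p-1}{p+1}
      &\text{if exactly one $\chi_i$ is ramified,}\\
    \chi_p(-1)\frac{(p-1)^2}{p(p+1)}
      &\text{if $\xi_p$, $\chi_1$, $\chi_2$ are ramified.}
  \end{dcases}
\]
\end{enumerate}
\end{theorem}

\subsection*{Corrected constants}

The non-vanishing, the rationality, and the factorization into constants
depending only on $\chi_p$ are as asserted in \cite[Theorem~4]{zhang3}.
That theorem also lists nine values of $\alpha_{\chi_p}$, for odd $p$ at
which $K_p$ and $\chi_p$ are not both ramified. \emph{We do not prove
that list as printed, because it is incorrect}: only its entry for split
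$K_p$ and unramified $\xi_p$ agrees with Theorem~\ref{thm:main}.
Equation~\ref{eq:alpha} replaces the list and removes its restrictions
on $p$. Section~\ref{sec:constants} confirms one of the disagreements by
a direct count over $\Q_3$ and locates the steps in \cite{zhang3} that
cause them.

\subsection*{Method and earlier work}

The argument of \cite{zhang3}, which is the only earlier one that we
know, evaluates the local periods in seven propositions according to the
ramification of $K_p$ and $\chi_p$. For newforms it averages Schwartz
functions over $\SL_2(\Z_p)$ using Bruhat decompositions and Gauss sums.
For optimal forms it cuts a double integral into shells.

Here both periods are $L^2$-norms in the Kirillov model. The period of
the newform is then a geometric series. For the optimal form, the new
observation is Lemma~\ref{lem:lattice}: if $\calo$ is a quadratic order
with different $(\delta)$ and $z\in\calo$ is primitive, then the points
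of $\delta^{-1}\calo$ that are fixed modulo $\calo$ by $z/\overline z$
form the lattice $\overline z\delta^{-1}\calo$. The volume of this
lattice is proportional to $\abs{\rmn z}$, which is the factor that
turns multiplicative Haar measure into additive Haar measure. The period
thus becomes the mean value of $\xi_p$ on $\calo$, and this mean value
is $M(\xi_p)$.

The other ingredients are known. The expression of the optimal period as
a sum of squares is due to Zhang \cite[Proposition~3.2]{zhang3}, and
Equation~\ref{eq:fixed} below is the case $s=1$ of his double integral
\cite[Proposition~3.5]{zhang3} with the order of integration reversed.
The invariant inner product on the Kirillov model is classical
\cite{godement,jl}, and it is a standard tool for factoring Petersson
products (see \cite[Section~2.2]{mv}). We reprove its invariance from
Lemma~\ref{lem:unfold}, an elementary local instance of the inner
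product formula for theta liftings of Rallis \cite{rallis} and J.-S.~Li
\cite{jsli}. Related global quantities, the Petersson norms of
vector-valued binary theta series, were computed by other methods by
Ehlen \cite{ehlen} and Y.~Li \cite{yli}. From
\cite{zhang1,zhang2,zhang3} our proof takes only definitions.

\subsection*{Outline}

Section~\ref{sec:local} fixes the local normalizations and constructs
the invariant pairing. Sections~\ref{sec:opt} and~\ref{sec:new} evaluate
it on optimal forms and on newforms. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}. Section~\ref{sec:constants}, which is not needed
for the proof, compares the result with \cite{zhang3}.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Local Rankin--Selberg periods and Kirillov functions}
\label{sec:local}

Let $F$ be a finite extension of $\Q_p$ with uniformizer $\varpi$ and
residue field $\F_q$, and let $E$ be a quadratic \'etale $F$-algebra.
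Write $\rmn x=x\overline x$ and $\abs{x}_E=\abs{\rmn x}$, and let $E^1$
be the group of elements of norm $1$. Let $e$ be $2$ if $E/F$ is
ramified and $1$ otherwise, and let $d$ be the valuation of its
discriminant. Fix a unitary character $\chi$ of $E^\times$ and put
$\xi(z):=\chi(z/\overline z)$. Note that $\xi$ is trivial on $F^\times$.

\subsection{Measures}

As in \cite{zhang3}, the Haar measures $d^\times y$ on $F^\times$ and
$dt$ on $E^1$ give volume $1$ to $\calo_F^\times$ and to
$\calo_E^1:=E^1\cap\calo_E^\times$. We normalize the additive Haar
measure $dx$ on $E$ by
\[
  \vol(\calo_E^\times)=1/e,
  \qquad\text{so that}\qquad
  \vol(\calo_E)=\zeta_E(1)/e.
\]
The complement of $E^\times$ in $E$ has measure $0$. By Hilbert's
Theorem~90, the map $z\mapsto z/\overline z$ identifies
$E^\times/F^\times$ with $E^1$. For an integrable function $h$ on
$E^\times$, we have
\begin{align}
  \int_{E^\times}h(x)\frac{dx}{\abs{x}_E}
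  &=\int_{\rmn E^\times}\int_{E^1}h(xt)\,dt\,d^\times y
  &&(y=\rmn x)\label{eq:norm-fibre}\\
  &=\int_{E^1}\int_{F^\times}h(yz)\,d^\times y\,dt
  &&(t=z/\overline z).\label{eq:h90-fibre}
\end{align}
Indeed, all three expressions are Haar integrals, so it suffices to test
them on $\calo_E^\times$. The second gives
$\vol(\rmn\calo_E^\times)=1/e$. The third gives the volume of the image
of $\calo_E^\times$ in $E^1$. This image is $\calo_E^1$ if $E$ is split,
and it has index $[E^\times:F^\times\calo_E^\times]=e$ in
$E^1=\calo_E^1$ if $E$ is a field.

\subsection{Theta liftings}\label{sec:theta}

Fix an additive character $\psi$ of $F$ with conductor $\calo_F$. Put
$a(y):=\diag(y,1)$ and $\epsilon:=a(-1)$. A function $W$ in the
$\psi$-Whittaker model of an irreducible representation is determined by
its Kirillov function $y\mapsto W(a(y))$, and we identify the two. The
matrices $a(y)$ act on Kirillov functions by translation.

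For a Schwartz function $\Phi\in\cals(E)$, let $\kappa_{\chi,\Phi}$ be
the function on $F^\times$ that vanishes outside $\rmn E^\times$ and
satisfies
\begin{equation}\label{eq:kappa}
  \kappa_{\chi,\Phi}(\rmn x)
  =\abs{x}_E^{1/2}\int_{E^1}\Phi(xt)\chi(xt)\,dt.
\end{equation}
This is the normalization of \cite[Equation~2.4]{zhang3}. The function
$\kappa_{\chi,\Phi}(y)$ vanishes for large $\abs y$ and is
$O(\abs y^{1/2}\log\abs{y}^{-1})$ near $0$, so it lies in
$L^2(F^\times)$.

Let $\calk(\chi)$ be the Kirillov model of the irreducible admissible
representation $\pi(\chi)$ of $\GL_2(F)$. We use the following standard
facts. The first two are the construction and basic properties of
$\pi(\chi)$ in \cite[Sections~1 and~3, Theorems~4.6 and~4.7]{jl}. For
the third, see \cite{casselman} and \cite[Section~2.3]{swzhang}.
\begin{enumerate}
\item[(A)] The Weil representation of $\SL_2(F)$ on $\cals(E)$ preserves
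the $L^2$ inner product and commutes with the substitutions
$x\mapsto xt$ for $t\in E^1$. The map $\Phi\mapsto\kappa_{\chi,\Phi}$ is
an $\SL_2(F)$-equivariant map to $\calk(\chi)$. If $\theta$ is its
image, then $\calk(\chi)=\bigoplus_y a(y)\theta$, where $y$ runs over
representatives of $F^\times/\rmn E^\times$.
\item[(B)] The contragredient of $\pi(\chi)$ is $\pi(\chi^{-1})$, and
$L(\pi(\chi),s)=L(\chi,s)$.
\item[(C)] The new vector $\kappa_\chi^\new\in\calk(\chi)$, normalized
by $\kappa_\chi^\new(1)=1$, is invariant under $\calo_F^\times$, and
$\int_{F^\times}\kappa_\chi^\new(y)\abs y^{s-1/2}d^\times y
=L(\pi(\chi),s)$.
\end{enumerate}

\subsection{Newforms and optimal forms}\label{sec:vectors}

Let $n=o(\xi)$ be the smallest integer $n\geq0$ for which $\xi$ is
trivial on the units of the order
\[
  \calo:=\calo_F+\varpi^n\calo_E.
\]
Write $\calo=\calo_F+\calo_F\tau$. The different of $\calo$ is generated
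by $\delta:=\tau-\overline\tau$, and
\begin{equation}\label{eq:volumes}
  \abs\delta_E=q^{-2n-d},\qquad\vol(\calo)=q^{-n}\zeta_E(1)/e.
\end{equation}
For $b\in\delta^{-1}\calo/\calo$, let $\Phi_b$ be the characteristic
function of $b+\calo$. The two vectors of
$\calk(\chi)\otimes\calk(\chi^{-1})$ to be compared are
\[
  W^\new:=\kappa_\chi^\new\otimes\kappa_{\chi^{-1}}^\new,
  \qquad
  W^\opt:=\sum_{b\in\delta^{-1}\calo/\calo}
  \kappa_{\chi,\Phi_b}\otimes\epsilon\kappa_{\chi^{-1},\Phi_{-b}}.
\]
The second is the local optimal form of
\cite[Definition~2.7 and Equation~2.6]{zhang3}.

\subsection{The invariant pairing}

Write $\norm{\cdot}$ for the norm of $L^2(F^\times,d^\times y)$.

\begin{lemma}\label{lem:unfold}
For every $\Phi\in\cals(E)$,
\[
  \norm{\kappa_{\chi,\Phi}}^2
  =\int_{E^1}\chi(t)\int_E\Phi(xt)\overline{\Phi(x)}\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Expand the factor $\overline{\kappa_{\chi,\Phi}}$ by
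Equation~\ref{eq:kappa} and apply Equation~\ref{eq:norm-fibre}:
\[
  \norm{\kappa_{\chi,\Phi}}^2
  =\int_{E^\times}\kappa_{\chi,\Phi}(\rmn x)\,
  \overline{\Phi(x)\chi(x)}\,\abs x_E^{-1/2}\,dx.
\]
Now expand the remaining factor and interchange the integrals. The same
calculation for the pair $(1,\abs\Phi)$ in place of $(\chi,\Phi)$ shows
that they converge absolutely.
\end{proof}

\begin{proposition}\label{prop:invariant}
The pairing
\[
  \calp(\kappa_1\otimes\kappa_2)
  :=\int_{F^\times}\kappa_1(y)\kappa_2(-y)\,d^\times y
\]
on $\calk(\chi)\otimes\calk(\chi^{-1})$ is invariant under $\GL_2(F)$.
\end{proposition}

\begin{proof}
By (A) and Lemma~\ref{lem:unfold}, the group $\SL_2(F)$ acts
isometrically on $\theta$. The matrices $a(y)$ act isometrically and
normalize $\SL_2(F)$, so $\SL_2(F)$ acts isometrically on each
$a(y)\theta$. These summands have disjoint supports. Hence all of
$\GL_2(F)$ acts isometrically on $\calk(\chi)$.

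The complex conjugate of $\pi(\chi)$ is therefore its contragredient
$\pi(\chi^{-1})$. So $W(g)\mapsto\overline{W(\epsilon g)}$, that is,
$\kappa(y)\mapsto\overline{\kappa(-y)}$, is an equivariant antilinear
bijection from $\calk(\chi)$ to $\calk(\chi^{-1})$. It carries the $L^2$
inner product to $\calp$.
\end{proof}

\begin{remark}
The local period in \cite[Section~2.1]{zhang3} is the value at $s=1$ of
the Rankin--Selberg integral
\[
  \int_{\GL_2(\calo_F)}\int_{F^\times}
  W_1(a(y)k)\,W_2(\diag(y,-1)k)\,\abs y^{s-1}d^\times y\,dk,
\]
where $dk$ has total mass $1$. By Proposition~\ref{prop:invariant}, the
inner integral at $s=1$ is independent of $k$ and equals
$\omega(-1)\calp(W_1\otimes W_2)$, where $\omega$ is the central
character. The sign cancels in ratios, so we may work with $\calp$.
\end{remark}

\section{Local periods of optimal forms}\label{sec:opt}

For $t\in E^1$, let
\[
  \Lambda_t:=\{x\in\delta^{-1}\calo : xt-x\in\calo\}.
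\]
Call $z\in E^\times$ \emph{primitive} if
$z\in\calo\smallsetminus\varpi\calo$. Every $t\in E^1$ equals
$z/\overline z$ for a primitive $z$, which is unique up to
$\calo_F^\times$.

\begin{lemma}\label{lem:lattice}
If $z$ is primitive and $t=z/\overline z$, then
$\Lambda_t=\overline z\,\delta^{-1}\calo$.
\end{lemma}

\begin{proof}
Write $z=u+v\tau$ with $u,v\in\calo_F$, at least one of them a unit.
Any $x\in E$ can be written as $x=\overline zw/\delta$ with $w\in E$,
and then
\[
  \delta x=uw+\overline\tau vw,
  \qquad
  xt-x=(z-\overline z)w/\delta=vw.
\]
Since $\overline\tau\in\calo$, both lie in $\calo$ if and only if $uw$
and $vw$ do, that is, if and only if $w\in\calo$.
\end{proof}

\begin{lemma}\label{lem:mean}
The mean value $M(\xi):=\vol(\calo)^{-1}\int_\calo\xi(z)\,dz$ equals
$L(\xi,1)/\zeta_E(1)$ if $\xi$ is unramified, and $1-q^{-1}$ if $\xi$ is
ramified.
\end{lemma}

\begin{proof}
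If $\xi$ is unramified, then $\calo=\calo_E$. Summing over the cosets of
$\calo_E^\times$ gives
$\int_\calo\xi(z)\,dz=\vol(\calo_E^\times)L(\xi,1)$, as required.

If $\xi$ is ramified, then $n\geq1$. Put
$\calo':=\calo_F+\varpi^{n-1}\calo_E$. The non-units of $\calo$ form the
ideal $\varpi\calo'$, of index $q$. This set is stable under
$\calo'^\times$, on which $\xi$ is nontrivial by the minimality of $n$,
so it contributes $0$ to the integral. On the units of $\calo$ we have
$\xi=1$.
\end{proof}

\begin{proposition}\label{prop:opt}
For every $E$ and every unitary $\chi$,
\[
  \calp(W^\opt)
  =\chi(-1)\,\frac{q^d\,\zeta_E(1)^2}{e^2\,\zeta_F(2)}\,M(\xi).
\]
\end{proposition}

\begin{proof}
Replacing $t$ by $-t$ in Equation~\ref{eq:kappa} shows that
$\kappa_{\chi^{-1},\Phi_{-b}}=\chi(-1)\overline{\kappa_{\chi,\Phi_b}}$.
The function $x\mapsto\sum_b\Phi_b(xt)\Phi_b(x)$ is the characteristic
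function of $\Lambda_t$. Hence Lemma~\ref{lem:unfold} gives
\begin{equation}\label{eq:fixed}
  \chi(-1)\calp(W^\opt)
  =\sum_b\norm{\kappa_{\chi,\Phi_b}}^2
  =\int_{E^1}\chi(t)\vol(\Lambda_t)\,dt.
\end{equation}
Write $t=z/\overline z$ with $z$ primitive. By Lemma~\ref{lem:lattice},
the integrand is $\vol(\delta^{-1}\calo)\,\xi(z)\abs z_E$. Apply
Equation~\ref{eq:h90-fibre} to the function that equals $\xi(z)\abs z_E$
on primitive elements and $0$ elsewhere. The last integral becomes
\[
  \vol(\delta^{-1}\calo)\int_{\calo\smallsetminus\varpi\calo}\xi(z)\,dz
  =\vol(\delta^{-1}\calo)\vol(\calo)\,(1-q^{-2})\,M(\xi),
\]
where we used $\xi(\varpi z)=\xi(z)$. By Equation~\ref{eq:volumes},
$\vol(\delta^{-1}\calo)\vol(\calo)=q^d\zeta_E(1)^2/e^2$.
\end{proof}

\section{Local periods of newforms}\label{sec:new}

Suppose that $\pi(\chi)$ is ramified. Then $E/F$ or $\chi$ is ramified,
so the degree $\nu$ of $L(\chi,s)$ in $q^{-s}$ is at most $1$. It is $1$
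exactly when $E/F$ is ramified and $\chi$ is unramified, or when $E$ is
split and just one component of $\chi$ is ramified.

\begin{proposition}\label{prop:new}
If $\pi(\chi)$ is ramified, then $\calp(W^\new)=\zeta_F(1)^\nu$.
\end{proposition}

\begin{proof}
Write $L(\chi,s)=(1-\beta q^{-s})^{-1}$, with $\beta=0$ if $\nu=0$ and
$\abs\beta=1$ if $\nu=1$. By (B) and (C), the value of
$\kappa_\chi^\new$ on $\varpi^m\calo_F^\times$ is $\beta^mq^{-m/2}$ for
$m\geq0$ (with $0^0=1$) and $0$ for $m<0$. The same holds for
$\chi^{-1}$ with $\overline\beta$ in place of $\beta$. Therefore
$\calp(W^\new)=\sum_{m\geq0}\abs\beta^{2m}q^{-m}=\zeta_F(1)^\nu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The global period is the Petersson pairing on $\pi_f\otimes\pi_{f^*}$,
which we write adelically as
\[
  \calp_\rs(\varphi_1\otimes\varphi_2)
  =\int_{\PGL_2(\Q)\backslash\PGL_2(\A)}
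  \varphi_1(g)\varphi_2(g\epsilon_\infty)\,dg,
\]
with $\epsilon_\infty$ the matrix $\epsilon$ at the real place. Its
normalization is irrelevant. We need only that it is invariant under
each $\GL_2(\Q_p)$, and that $\calp_\rs(f^\new)$ is nonzero, being the
Petersson norm of $f$ up to a nonzero factor. (In the language of
\cite[Section~7.3]{zhang3}, it is a nonzero multiple of the canonical
pairing.)

The Whittaker function of $f^\new$ is a product of local factors, and
its factor at $p\mid N$ is the vector $W_p^\new$ of
Section~\ref{sec:vectors} for $(F,E,\chi)=(\Q_p,K_p,\chi_p)$. The form
$f^\opt$ is defined by replacing $W_p^\new$ with $W_p^\opt$ at each
$p\mid N$ and keeping the other factors \cite[Section~2.4]{zhang3}. Each
$\chi_p$ is unitary because $\rho_f$ has finite image.

Fix the factors away from $N$. Then $\calp_\rs$ becomes an invariant
pairing between $\bigotimes_{p\mid N}\calk(\chi_p)$ and
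$\bigotimes_{p\mid N}\calk(\chi_p^{-1})$, which are contragredient
irreducible admissible representations of $\prod_{p\mid N}\GL_2(\Q_p)$.
By Schur's lemma and Proposition~\ref{prop:invariant}, it is a constant
multiple of the product of the local pairings $\calp$. The constant is
nonzero because $\calp_\rs(f^\new)\neq0$. Each $\calp(W_p^\opt)$ is
nonzero by Proposition~\ref{prop:opt} and Lemma~\ref{lem:mean}. Hence
$\calp_\rs(f^\opt)\neq0$ and
\[
  \frac{\calp_\rs(f^\new)}{\calp_\rs(f^\opt)}
  =\prod_{p\mid N}\frac{\calp(W_p^\new)}{\calp(W_p^\opt)}.
\]
By Propositions~\ref{prop:opt} and~\ref{prop:new}, the factor at $p$ is
the number $\alpha_{\chi_p}$ of Equation~\ref{eq:alpha}.

To obtain the explicit list, substitute the value of $\nu_p$ from
Section~\ref{sec:new} and the following values.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|c}
  K_p
  & \dfrac{e_p^2\zeta_p(2)}{p^{d_p}\zeta_{K_p}(1)^2}
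  & M(\xi_p)\text{ for unramified }\xi_p\\ \hline
  \text{ramified}
  & \dfrac{4(p-1)}{p^{d_p}(p+1)}
  & 1\text{ if }\xi_p=1,\quad\dfrac{p-1}{p+1}\text{ otherwise}\\
  \text{inert} & \dfrac{p^2-1}{p^2} & 1\\
  \text{split}
  & \dfrac{(p-1)^3}{p^2(p+1)}
  & \dfrac{(p-1)^2}{(p-\xi_p(\varpi_1))(p-\xi_p(\varpi_2))}
\end{array}
\]
The last column uses $\xi_p(p)=1$. Three further remarks sort the cases.
If $K_p$ is a field and $\chi_p$ is unramified, then $\xi_p=1$. If $K_p$
is split, then $\xi_p(u,1)=\chi_1(u)/\chi_2(u)$, so $\xi_p$ is ramified
whenever exactly one $\chi_i$ is. Lastly, $\chi_p(-1)=\xi_p(\delta)$,
which is $1$ if $\xi_p=1$, or if $\xi_p$ is unramified and $d_p=0$.

Every value in the list is rational, except possibly the first split
value. There $\xi_p(\varpi_2)=\xi_p(\varpi_1)^{-1}$, so
\[
  (p-\xi_p(\varpi_1))(p-\xi_p(\varpi_2))
  =p^2+1-p\,(\xi_p+\xi_p^{-1})(\varpi_1).
\]
Thus each $\alpha_{\chi_p}$ lies in $\Q(\xi_N+\xi_N^{-1})^\times$.
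\qed

\section{Comparison with the earlier constants}\label{sec:constants}

References in this section are to the version of \cite{zhang3} dated
August~25, 2026.

\subsection{A direct count}

Let $F=\Q_3$ and $E=\Q_3(i)$, where $i^2=-1$. Suppose that the
restriction of $\chi$ to $\calo_E^\times$ is a character of order $4$ of
$\F_9^\times$. Then $\chi(i)=-1$, $\chi(-1)=1$, and $\xi$ is a ramified
quadratic character with $n=1$. We compute $\calp(W^\opt)$ straight from
Equation~\ref{eq:kappa}, without Lemmas~\ref{lem:unfold},
\ref{lem:lattice}, and~\ref{lem:mean}.

Here $\calo=\Z_3+3i\Z_3$, and the nine cosets in $\delta^{-1}\calo$ are
$ci+\calo$ for $c\in\frac13\Z/3\Z$. Let $\kappa_c$ be the corresponding
Kirillov functions. The group $E^1$ reduces onto
$\{\pm1,\pm i\}\subset\F_9^\times$, with fibres of volume $1/4$.

Suppose first that $c\in\{0,\pm1\}$. Then $\kappa_c$ is supported on
$\Z_3^\times$, since $\chi$ is nontrivial on $E^1$. There $\kappa_c(y)$
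is $\frac14\sum\chi(x)$, summed over the $x\in ci+\F_3$ with
$\rmn x\equiv y\pmod 3$. For $c=0$, the points $\pm1$ give
$\abs{\kappa_c}=1/2$ on $1+3\Z_3$. For $c=\pm1$, the point $ci$ gives
$\abs{\kappa_c}=1/4$ on $1+3\Z_3$, and the points $ci\pm1$ cancel. In
each case the support has volume $1/2$.

For the six other values of $c$, the norms of the elements of $ci+\calo$
fill the set $c^2(1+9\Z_3)$. It has volume $1/6$, and $\abs y^{1/2}=3$
on it. For $x\in ci+\calo$ and $t\in E^1$, we have $xt\in ci+\calo$ if
and only if $t\equiv1\pmod 3$; for the ``if'' direction, note that such
a $t$ lies in $1+9\Z_3+3i\Z_3$. So $\abs{\kappa_c}=3/4$ on the support.
Altogether,
\[
  \calp(W^\opt)=\sum_c\norm{\kappa_c}^2
  =\frac12\cdot\frac14+2\cdot\frac12\cdot\frac1{16}
  +6\cdot\frac16\cdot\frac9{16}=\frac34,
\]
in agreement with Proposition~\ref{prop:opt}. The value given in
\cite[Proposition~4.2]{zhang3} is $9/16$, which is the last term alone.
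Both papers have $\calp(W^\new)=1$ in this case, so the local constant
is $4/3$ rather than $16/9$.

This case occurs globally. The field $\Q(\sqrt{-7})$ has class number
$1$ and unit group $\{\pm1\}$, and its completion at $3$ is $E$. The
character of $\F_9^\times$ above therefore defines a ray class character
of conductor $3$, and hence a dihedral newform of weight $1$ and level
$63$. Its ratio of periods is $\frac43\cdot\frac12=\frac23$, whereas
\cite[Theorem~4]{zhang3} gives $\frac{64}9$ and
\cite[Theorem~6.1]{zhang3} gives $\frac89$.

\subsection{Origin of the differences}

Four points in \cite{zhang3} are involved.
\begin{enumerate}
\item For ramified $K_p$ and unramified $\chi_p$, with $p$ odd,
Theorem~4 there has $4$, while Theorem~6.1 there has $4/(p+1)$. We agree
with the latter.
\item For inert $E$ and unramified $\xi$, the proof of Proposition~4.1
finds the optimal period $\zeta_E(1)=q^2/(q^2-1)$, as we do. Section~6
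then uses $q^2/(q-1)^2$.
\item In the proofs of Propositions~4.2 and~4.4, a sum of integrals over
sets of the form $E^1\cap(1+\lambda u\calo)$, with $u$ running over
classes of units modulo $\calo^\times$, is replaced by one integral over
the union of these sets. The sets overlap, since each contains a
neighbourhood of $1$ in $E^1$. This is how the first two terms of the
count above are lost.
\item In the proofs of Propositions~5.2, 5.5, and~5.6, Fourier
transforms are taken with respect to $\Tr(xu)$, whereas the bilinear
form of the norm is $\Tr(x\overline u)$. This introduces a dependence on
$\xi^2$. By Proposition~\ref{prop:new}, the values given there for
unramified $\xi^2$ hold whether or not $\xi^2$ is ramified.
\end{enumerate}
Corollaries~6 and~7 of \cite{zhang3} are expressed in terms of the
constants $\alpha_{\chi_p}$, so their numerical content is affected.
They also rely on results of \cite{zhang1,zhang2} that we have not
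re-examined, and we make no claim about them.

\end{document}
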